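\documentclass[reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Hull}{Hull}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\POT}[1]{\mathcal{P}(#1)}
\newcommand{\Set}[2]{\{#1\mid #2\}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\vl}{\vec{\lambda}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}

\title{Descriptive properties of limits of Woodin cardinals}
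\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimonte, Iannella and L\"ucke showed that if $\vl$ is the critical sequence of an I2-embedding and $\lambda$ is its supremum, then all subsets of $\POT{\lambda}$ that are $\Sigma_1$-definable with parameters in $V_\lambda\cup\{V_\lambda,\vl\}$ have the Perfect Set Property. They asked whether ${<}\lambda$-supercompact cardinals suffice, with or without the parameter $V_\lambda$. We answer both questions. Without this one parameter, it is enough that $\vl$ consists of measurable cardinals and that $\lambda$ is a limit of Woodin cardinals. With it, even an I3-embedding is not enough. We also show that the Woodin cardinals in the first result cannot be replaced by any local large cardinal property that is realized in the core model below a Woodin cardinal.
\end{abstract}

\maketitle

\section{Introduction}

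By a classical theorem of Mansfield and Solovay, a $\Sigma^1_2$-set of reals either consists of constructible reals or has a perfect subset. Large cardinals make the set of constructible reals countable, and so they give all these sets the Perfect Set Property. Generalized descriptive set theory looks for similar phenomena at uncountable cardinals, and it has been particularly successful at strong limit cardinals $\lambda$ of countable cofinality (see \cite{DMR}). Here the counterparts of the $\Sigma^1_2$-sets are the subsets of $\POT{\lambda}$ defined by $\Sigma_1$-formulas, and the large cardinals needed for a perfect set theorem depend heavily on the parameters. This paper concerns the case in which a cofinal sequence in $\lambda$ is among them.

The space $\POT{\lambda}$ has the basic open sets $\Set{y\subseteq\lambda}{y\cap\alpha=x\cap\alpha}$ for $x\subseteq\lambda$ and $\alpha<\lambda$, and ${}^\omega\lambda$ carries the product of the discrete topologies. A \emph{perfect embedding} is a homeomorphism onto its range. A set $X\subseteq\POT{\lambda}$ has the \emph{Perfect Set Property} if $|X|\leq\lambda$ or $X$ contains the range of a perfect embedding of ${}^\omega\lambda$ into $\POT{\lambda}$. A \emph{$\Sigma_1(P)$-set} is a set defined by a $\Sigma_1$-formula with parameters in $P$. L\"ucke and M\"uller proved the following result.

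\begin{thm}[\cite{LM}]\label{thm:LM}
If $\lambda$ is a limit of measurable cardinals of countable cofinality, then every $\Sigma_1(V_\lambda\cup\{\lambda\})$-subset of $\POT{\lambda}$ has the Perfect Set Property.
\end{thm}

Dimonte, Iannella and L\"ucke showed that this can fail once a cofinal sequence of measurable cardinals is admitted as a parameter \cite[Theorem 1.3]{DIL}. They recovered the conclusion from a hypothesis close to the Kunen inconsistency. The \emph{critical sequence} $\vl=\seq{\lambda_n}{n<\omega}$ of an elementary embedding $j$ is given by $\lambda_0=\crit(j)$ and $\lambda_{n+1}=j(\lambda_n)$. With $\lambda=\sup_n\lambda_n$, an \emph{I2-embedding} is an embedding $j\colon V\to M$ with $V_\lambda\subseteq M$, and an \emph{I3-embedding} is an embedding $j\colon V_\lambda\to V_\lambda$.

\begin{thm}[{\cite[Theorem 1.4]{DIL}}]\label{thm:DIL}
If $\vl$ is the critical sequence of an I2-embedding and $\lambda$ is its supremum, then every $\Sigma_1(V_\lambda\cup\{V_\lambda,\vl\})$-subset of $\POT{\lambda}$ has the Perfect Set Property.
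\end{thm}

From the same hypothesis, Schlutzenberg \cite{Sch} obtained a perfect set theorem that allows ordinal parameters. From the stronger axiom I0, Cramer \cite{Cr} obtained one for all sets in $L(V_{\lambda+1})$. Dimonte, Poveda and Thei \cite{DPT} reached Cramer's conclusion in a forcing extension, starting from supercompactness assumptions. To our knowledge, no large cardinal property of $\vl$ weaker than I2 was known to \emph{imply} the Perfect Set Property for $\Sigma_1(V_\lambda\cup\{\vl\})$-sets. Question 5.1 of \cite{DIL} asks whether it is enough that each $\lambda_n$ is ${<}\lambda$-supercompact and, if so, whether the parameter $V_\lambda$ can then be added. Our main result, proven in Section \ref{sec:positive}, shows that much less is needed for the first part.

\begin{thm}\label{thm:main}
Let $\vl=\seq{\lambda_n}{n<\omega}$ be a strictly increasing sequence of measurable cardinals whose supremum $\lambda$ is a limit of Woodin cardinals. Then every $\Sigma_1(V_\lambda\cup\{\vl\})$-subset of $\POT{\lambda}$ has the Perfect Set Property.
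\end{thm}

Woodin cardinals are limits of measurable cardinals, so the theorem applies at the supremum of any $\omega$-sequence of distinct Woodin cardinals. Moreover, a $2^\kappa$-supercompact cardinal $\kappa$ is a measurable limit of Woodin cardinals (see \cite[Section 26]{Ka}). This gives a positive answer to the first part of the question.

\begin{cor}
If $\vl$ is a strictly increasing $\omega$-sequence of ${<}\lambda$-supercompact cardinals with supremum $\lambda$, then every $\Sigma_1(V_\lambda\cup\{\vl\})$-subset of $\POT{\lambda}$ has the Perfect Set Property. \qed
\end{cor}

In Section \ref{sec:negative}, we prove two results that limit further improvements. The first shows that the parameter $V_\lambda$ has to be omitted from Theorem \ref{thm:main}. Since the critical sequence of an I3-embedding consists of ${<}\lambda$-supercompact cardinals, it answers the second part of the question negatively.

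\begin{thm}\label{thm:I3}
If the existence of an I3-embedding is consistent with $\ZFC$, then it is consistent that there is an I3-embedding $j\colon V_\lambda\to V_\lambda$ with critical sequence $\vl$ and a $\Sigma_1(\{V_\lambda,\vl\})$-subset of $\POT{\lambda}$ without the Perfect Set Property.
\end{thm}

The proof of Theorem \ref{thm:I3} is a short combination of known arguments. Dimonte and L\"ucke have announced work on separating rank-into-rank axioms by perfect set theorems \cite{DL}, and we claim no priority for this statement.

The second negative result concerns the Woodin cardinals. Given a sentence $\Phi$, call $\delta$ a \emph{$\Phi$-cardinal} if $\delta$ is a cardinal and $V_{\delta+1}\models\Phi$. Woodinness is a property of this form. So is the property that $\delta$ is inaccessible and $V_\delta$ has a proper class of strong cardinals.

\begin{thm}\label{thm:K}
Assume that there is no inner model with a Woodin cardinal. Suppose that, in the core model $K$, some cardinal is a limit of both $\Phi$-cardinals and measurable cardinals. Then the following statements hold in an inner model:
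\begin{enumerate}[label=(\roman*)]
\item There is a strictly increasing $\omega$-sequence $\vl$ of measurable cardinals whose supremum $\lambda$ is a limit of $\Phi$-cardinals.
\item Some $\Sigma_1(V_\lambda\cup\{\vl\})$-subset of $\POT{\lambda}$ has cardinality $\lambda^+$ and does not even contain a copy of the Cantor space ${}^\omega 2$.
\end{enumerate}
\end{thm}

Thus Theorem \ref{thm:main} is sharp among implications from local hypotheses, in the sense just stated. We do not prove a lower bound for the consistency strength of its conclusion.

As in \cite{LM}, we prove Theorem \ref{thm:main} by moving a single element $x$ of the given set with elementary embeddings. The difficulty is to move $x$ while fixing $\vl$. We collapse a small elementary substructure and then use the measures to stretch the images of the $\lambda_n$ back to their original size. A Woodin cardinal lets us first enlarge the substructure so that earlier outcomes of this procedure become generic over its collapse. Unless $x$ belongs to a fixed set of size $\lambda$, this forces a new outcome. The enlargement uses Woodin's semiproperness argument for the stationary tower (see \cite[Section 2.5]{La}). Woodin cardinals were used for a perfect set theorem at $\omega_1$ by L\"ucke, Schindler and Schlicht \cite{LSS}. The proof of Theorem \ref{thm:K} rests on a boundedness lemma for iterates of mice, in the spirit of Hjorth \cite{Hj}.

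Throughout, $\ZFC^-$ is $\ZFC$ without the Power Set Axiom, formulated with Collection and the well-ordering principle.

\section{Negative results}\label{sec:negative}

This section is independent of the proof of Theorem \ref{thm:main}. We begin with Theorem \ref{thm:I3}. For $x\subseteq\lambda$, let $<_x$ be the binary relation on $\lambda$ coded by $x$ through G\"odel pairing. The following lemma is a version of \cite[Lemma 4.5]{LM}.

\begin{lem}\label{lem:WO}
Let $\iota\colon{}^\omega\lambda\to\POT{\lambda}$ be continuous, and suppose that each $<_{\iota(c)}$ is a well-ordering of $\lambda$. Then the order types of these relations are bounded in $\lambda^+$.
\end{lem}

\begin{proof}
For elements of ${}^{<\omega}\lambda\times\lambda$, write $\langle t,\beta\rangle\prec\langle s,\alpha\rangle$ if $s\subsetneq t$ and $\beta<_{\iota(c)}\alpha$ for all $c\supseteq t$. A descending sequence in $\prec$ would yield one in some $<_{\iota(c)}$. Hence $\prec$ is well-founded, and its rank is less than $\lambda^+$. If $\beta<_{\iota(c)}\alpha$ and $n<\omega$, then continuity gives $m$ with $\langle c\restriction m,\beta\rangle\prec\langle c\restriction n,\alpha\rangle$. By induction, the $<_{\iota(c)}$-rank of $\alpha$ is at most the $\prec$-rank of $\langle c\restriction n,\alpha\rangle$ for every $n$.
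\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I3}]
By Corazza's lifting theorem \cite{Co}, if there is an I3-embedding, then in some forcing extension there is an I3-embedding $j\colon V_\lambda\to V_\lambda$ with $V_\lambda\models V=\mathrm{HOD}$. Work in this extension, and let $\vl$ be the critical sequence of $j$. Some bijection $e\colon\lambda\to V_\lambda$ is definable over $V_\lambda$. Let $z\subseteq\lambda$ be the canonical code for $\vl$ together with the relation $\Set{\langle\alpha,\beta\rangle}{e(\alpha)\in e(\beta)}$. Then $V_\lambda$ and $\vl$ are elements of $L[z]$, and $\{z\}$ is a $\Sigma_1(\{V_\lambda,\vl\})$-set in $L[z]$.

A standard tree argument (compare \cite{ABGL}) shows that I3 holds in $L[z]$. Consider the elementary maps $k\colon V_{\lambda_n}\to V_{\lambda_{n+1}}$ with $0<n<\omega$, $\crit(k)=\lambda_0$ and $k(\lambda_i)=\lambda_{i+1}$ for all $i<n$. Ordered by inclusion, they form a tree in $L[z]$. The restrictions of $j$ form an infinite branch, so there is also an infinite branch in $L[z]$. Since $V_{\lambda_n}\prec V_\lambda$ for all $n$, its union is an I3-embedding with critical sequence $\vl$.

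Now work in $L[z]$ and argue as in \cite[Theorem 2.3]{DIL}. For $\lambda\leq\gamma<\lambda^+$, let $x_\gamma$ be the $<_{L[z]}$-least $x\subseteq\lambda$ such that $<_x$ well-orders $\lambda$ in type $\gamma$. Well-foundedness is a $\Delta_1$-property, and the class of initial segments of $<_{L[z]}$ is $\Sigma_1(\{z\})$. So the set $X$ of all $x_\gamma$ is a $\Sigma_1(\{V_\lambda,\vl\})$-set of size $\lambda^+$. By Lemma \ref{lem:WO}, every continuous map from ${}^\omega\lambda$ to $X$ takes at most $\lambda$ values. As $\lambda^\omega>\lambda$, no such map is injective.
\end{proof}

For the rest of this section, assume that there is no inner model with a Woodin cardinal. We use premice and normal iteration trees as in \cite{St10}, and write $M\lhd N$ if $M$ is a proper initial segment of $N$. Call a premouse \emph{plain} if it is passive and $1$-small, satisfies $\ZFC^-$, has a largest cardinal, has no Woodin cardinals, and has a total extender on its sequence. By a \emph{mouse} we mean a plain premouse that is iterable for all set-length stacks of normal trees. Iteration maps of mice along non-dropping branches are cofinal and fully elementary. We use the following standard facts (see \cite{St96} and \cite[Sections 3, 4 and 6]{St10}).

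\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} A normal tree of limit length on a plain premouse has at most one cofinal well-founded branch. A plain premouse is a mouse if and only if all countable premice that embed elementarily into it are $(\omega,\omega_1,\omega_1+1)$-iterable. Plain initial segments of iterates of mice are mice, and so are premice that embed elementarily into mice.

\item\label{M2} Any two mice $M$ and $N$ can be compared by normal trees, with last models $M^*$ and $N^*$. If $\kappa$ is inaccessible and $M,N\in H_\kappa$, then these trees are in $H_\kappa$. Write $M\leq^*N$ if $M^*\unlhd N^*$ and the main branch on the $M$-side does not drop. This \emph{mouse order} is a prewellordering, and $M\equiv^*N$ holds exactly if $M^*=N^*$ and neither main branch drops. If $M$ embeds elementarily into an initial segment of an iterate of $N$, then $M\leq^*N$. If $M\lhd N$, then $M<^*N$.

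\item\label{M3} Let $\eta$ be a successor cardinal of a mouse $M$ that is a \emph{cutpoint}, i.e., no extender $F$ on the sequence of $M$ satisfies $\crit(F)<\eta\leq\lh(F)$. Then every normal tree on $M$ with a last model has the form $\TT^0{}^\frown\TT^1$, where $\TT^0$ is based on $M|\eta$. If $\TT^1$ is non-trivial, then the main branch of $\TT^0$ does not drop, and $\TT^1$ is a tree on its last model with all critical points above the image of $\eta$.

\item\label{M4} If $\eta$ is a cardinal of $M$, then a tree based on $M|\eta$ can be applied to every mouse $M'\unrhd M|\eta$ whose $H_\eta$ is $M|\eta$. The corresponding iteration maps agree on $M|\eta$, and the corresponding models are equal after a drop.
\end{enumerate}

For an inaccessible cardinal $\kappa$ and a mouse $D\in H_\kappa$, let $D^\kappa$ be the $\kappa$-th iterate of $D$ by its first total extender, which is a normal measure. Set $o_\kappa(D)=D^\kappa\cap\Ord$, so that $\kappa<o_\kappa(D)<\kappa^+$. An elementary embedding $D\to D'$ lifts to these iterates and therefore gives $o_\kappa(D)\leq o_\kappa(D')$. The next lemma is where the absence of Woodin cardinals is essential.

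\begin{lem}\label{lem:bound}
If $D_0\lhd D_1$ are mice in $H_\kappa$, then there is $\rho<o_\kappa(D_1)$ such that $o_\kappa(N)\leq\rho$ for all mice $N\in H_\kappa$ with $N\leq^*D_0$.
\end{lem}

\begin{proof}
Let $R=D_1^\kappa$, and let $D\in R$ be the image of $D_0$. Then $D$ is a mouse. Let $g$ be $\mathrm{Col}(\omega,\kappa\cup D)$-generic over $V$, and let $z\in R[g]$ be a real coding $\langle\kappa,<\rangle$ and $D$.

In $V[g]$, consider all triples $\langle D',\TT,N'\rangle$ with the following properties:
\begin{itemize}
\item $D'$ is a premouse that embeds elementarily into $D$.
\item $\TT$ is a normal tree on $D'$ of successor length less than $\kappa$, and all its models are transitive of height less than $\kappa$.
\item $N'$ is a plain initial segment of the last model of $\TT$.
\end{itemize}
Let $\mathcal{A}$ be the set of reals that code the ordinals of the possibly ill-founded iterate $(N')^\kappa$ for such a triple. This set is $\Sigma^1_1(z)$. Indeed, the well-foundedness of the models of $\TT$ is witnessed by embeddings of their ordinals into $\kappa$, and $(N')^\kappa$ is described arithmetically by functions in $N'$ and finite subsets of $\kappa$.

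Every element of $\mathcal{A}$ codes a well-ordering. Otherwise, collapse a countable elementary submodel of a large $V_\theta$ and choose a suitable generic filter over it in $V$. This yields, in $V$, a normal tree with well-founded models on a premouse that embeds elementarily into $D$, and a plain initial segment of its last model that has an ill-founded iterate. By \ref{M1}, this tree follows the iteration strategy of a mouse, a contradiction.

By $\Sigma^1_1$-boundedness, all order types coded in $\mathcal{A}$ are less than the first ordinal $\rho$ that is not recursive in $z$. Since $R[g]\models\ZFC^-$, we have $\rho<o_\kappa(D_1)$. Finally, if $N\in H_\kappa$ and $N\leq^*D_0$, then comparison gives a triple $\langle D_0,\TT,N^*\rangle$ as above and an elementary embedding $N\to N^*$. Hence $o_\kappa(N)\leq o_\kappa(N^*)<\rho$.
\end{proof}

We now describe the inner model for Theorem \ref{thm:K}. The core model $K$ of \cite{JS} is an iterable $1$-small extender model of $V=K$ without Woodin cardinals, and its measurable cardinals are critical points of total extenders on its sequence. Work in $K$. Recursively, let $\delta_n$ be the least $\Phi$-cardinal above all $\lambda_i$ with $i<n$, and let $\lambda_n$ be the least measurable cardinal above $\delta_n$. Set $\lambda=\sup_n\lambda_n$ and $\eta_n=\lambda_n^{+3}$.

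Each $\eta_n$ is a cutpoint of $K$. For suppose that $\crit(F)<\eta_n\leq\lh(F)$. Then $\crit(F)\leq\lambda_n$, the extender $F$ is total, and its ultrapower map $i$ satisfies $i(\crit(F))>\lambda_n$. But the ultrapower contains $V_{\lambda_n+2}$, so the definition of $\lambda_n$ gives $i(\lambda_n)=\lambda_n$, a contradiction.

Let $W=L[K|\lambda]$. Then $V_\lambda^W=V_\lambda^K$, so part (i) of the theorem holds in $W$. Let $J$ be the level of $W$ of height $(\lambda^+)^W$. Extenders of $K$ indexed above $\lambda$ have critical points above $\lambda$, so $J$ is an initial segment of $K$. By \ref{M1}, it is a mouse in $W$. \emph{For the rest of this section we work in $W$.}

Let $T$ be the first-order theory of $J$, and call a mouse satisfying $T$ a \emph{$T$-mouse}. Every $T$-mouse $P$ has its own versions $\lambda^P_n$, $\eta^P_n$ and $\lambda^P$ of the above cardinals, and the following statements hold:
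\begin{itemize}
\item $\lambda^P=\sup_n\eta_n^P$ is the largest cardinal of $P$, and each $\eta^P_n$ is a cutpoint.
\item The extenders of $P$ are indexed cofinally in $\lambda^P$, and none is indexed at or above $\lambda^P$.
\item Each $P|\eta^P_n$ is a mouse, and the mice $D\lhd P$ are cofinal in $P$.
\end{itemize}

\begin{lem}\label{lem:segment}
If $M$ is a $T$-mouse and $N<^*M$, then $N\leq^*D$ for some mouse $D\lhd M$. If the $M$-side of the comparison drops, then we can take $D=M|\eta^M_k$ for some $k<\omega$.
\end{lem}

\begin{proof}
Let $\TT$ be the comparison tree on $M$, with models $M_\alpha$ and extenders $F_\alpha$.

First assume that its main branch drops, and let $M_\alpha$ be the last model on this branch before the first drop. Pick $k$ with $\lh(F_\alpha)<\eta_k^{M_\alpha}$, and split $\TT$ at $\eta^M_k$ as in \ref{M3}. If $\TT^1$ were non-trivial, then it would start at a model $M_\beta$ on the main branch with $\beta\leq\alpha$, and
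$$\lh(F_\alpha)\geq\lh(F_\beta)>\eta_k^{M_\beta}=\eta_k^{M_\alpha}.$$
So $\TT$ is based on $M|\eta^M_k$. By \ref{M4}, $M^*$ is an iterate of $M|\eta^M_k$, and $N\leq^*M|\eta^M_k$ follows.

Otherwise, there is a cofinal iteration map $\pi\colon M\to M^*$, and $N^*\lhd M^*$. Pick a well-ordering $w\in M$ of $\lambda^M$ whose type $\xi$ satisfies $\pi(\xi)>N^*\cap\Ord$, and a mouse $D\lhd M$ with $w\in D$. Applying $\TT$ to $D$ gives a map $\pi'\colon D\to D^*$ that agrees with $\pi$ on $M|\lambda^M$. Since $w$ is the union of its restrictions to the $\eta^M_k$, we get $\pi'(w)=\pi(w)$, and so $\pi(\xi)\in D^*$. The models $D^*$ and $M^*$ agree up to $\pi(\lambda^M)$ and have no further extenders. Therefore $N^*\unlhd D^*$ and $N\leq^*D$.
\end{proof}

For an inaccessible cardinal $\kappa$ and a $T$-mouse $M\in H_\kappa$, define
$$\nu_\kappa(M)=\sup\Set{o_\kappa(D)}{D\lhd M\text{ is a mouse}}\in[\kappa,\kappa^+).$$

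\begin{cor}\label{cor:norm}
Let $M,N\in H_\kappa$ be $T$-mice. If $N\leq^*M$, then $\nu_\kappa(N)\leq\nu_\kappa(M)$. If $N<^*M$, then $\nu_\kappa(N)<\nu_\kappa(M)$.
\end{cor}

\begin{proof}
Suppose that $N'<^*M$. By Lemma \ref{lem:segment}, there are mice $D_0\lhd D_1\lhd M$ with $N'\leq^*D_0$. By Lemma \ref{lem:bound}, a single ordinal below $\nu_\kappa(M)$ bounds $o_\kappa$ on all mice in $H_\kappa$ that are $\leq^*N'$. For the first statement, apply this to each mouse $N'\lhd N$. For the second, apply it to $N'=N$.
\end{proof}

For a $T$-mouse $P$, let $\Hull^P(\eta)$ be the set of elements definable over $P$ from ordinals below $\eta$, and let $P_n$ be the transitive collapse of $\Hull^P(\eta_n^P)$. This is again a $T$-mouse, and $P|\eta^P_n\lhd P_n$. Call $P$ \emph{generated} if $P=\Hull^P(\lambda^P)$. Non-dropping iterates of generated $T$-mice are generated, because all generators of the iteration lie below the image of $\lambda^P$.

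\begin{lem}\label{lem:align}
Let $P$ and $Q$ be generated $T$-mice. If $P\equiv^*Q$, then $P_n\equiv^*Q_n$ for all $n$. If $P<^*Q$, then $P_n<^*Q_n$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
We first show that $(P^*)_n\equiv^*P_n$ for every non-dropping normal iterate $P^*$ of $P$. Split the tree at $\eta^P_n$, and let $P'$ be the last model of $\TT^0$. The iteration map $P'\to P^*$ fixes all ordinals up to $\eta^{P'}_n$, so $(P^*)_n=(P')_n$. Let $S$ be the result of applying $\TT^0$ to $P_n$. Copying along the uncollapse $P_n\to P$ gives an elementary map $S\to P'$ that fixes all ordinals up to $\eta^S_n=\eta^{P'}_n$. The generators of $\TT^0$ lie below $\eta^S_n$, so $S=\Hull^S(\eta^S_n)$. Hence $S=(P')_n$, and $(P^*)_n$ is a non-dropping iterate of $P_n$. The first statement of the lemma follows.

Now let $P<^*Q$. If the $Q$-side of the comparison drops, then Lemma \ref{lem:segment} gives $k$ such that
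$$P_n\leq^*P\leq^*Q|\eta^Q_k<^*Q_n$$
for all $n\geq k$. Otherwise, $P^*\lhd Q^*$ and $Q^*$ is generated. Considering the indices of extenders, we see that $\lambda^{P^*}\leq\lambda^{Q^*}$. If equality holds, then the two mice have the same $\eta_n$. In either case, all large $n$ satisfy $\eta_n^{P^*}\leq\eta_n^{Q^*}$ and $P^*\in\Hull^{Q^*}(\eta_n^{Q^*})$. For these $n$, the mouse $(P^*)_n$ embeds elementarily into the image of $P^*$ under the collapse of this hull, which is a proper initial segment of $(Q^*)_n$. Thus $P_n\equiv^*(P^*)_n<^*(Q^*)_n\equiv^*Q_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Let $\mathcal{M}$ be the set of generated $T$-mice $P$ with $\lambda^P_n=\lambda_n$ for all $n$. For $P\in\mathcal{M}$, we have $P_n\in H_{\lambda_{n+1}}$, so we can define
$$f_P(n)=\nu_{\lambda_{n+1}}(P_n).$$
Set $X=\Set{\ran(f_P)}{P\in\mathcal{M}}$. By Corollary \ref{cor:norm} and Lemma \ref{lem:align}, $P\equiv^*Q$ implies $f_P=f_Q$, and $P<^*Q$ implies that $f_Q$ eventually dominates $f_P$. So eventual domination well-orders the functions $f_P$. Since $f_P(n)$ is the unique element of $\ran(f_P)$ in $[\lambda_{n+1},\lambda_{n+2})$, a continuous injection of ${}^\omega2$ into $X$ would induce a Borel well-ordering of ${}^\omega 2$. There is no such well-ordering.

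Next, $|X|=\lambda^+$. As $2^\lambda=\lambda^+$ and distinct levels of $J$ are inequivalent, it suffices to show that cofinally many levels of $J$ belong to $\mathcal{M}$. Otherwise, the supremum of their heights is definable over $J$ from $T$, and hence from an ordinal below $\lambda$. But $\Hull^J(\lambda)$ is transitive, so it is a level of $J$ that belongs to $\mathcal{M}$ and contains this supremum, a contradiction.

Finally, let $B\in V_\lambda$ be the set of structures with universe $\omega$ that are isomorphic to a premouse that is not $(\omega,\omega_1,\omega_1+1)$-iterable. By \ref{M1}, a plain premouse $P$ is a mouse exactly if the tree of finite attempts to embed a member of $B$ elementarily into $P$ has a rank function. This is a $\Sigma_1$-statement about $P$ and $B$. The remaining conditions on $P$ and the computation of $f_P$ are absolute for transitive models of $\ZFC^-$. Hence $X$ is a $\Sigma_1(\{\vl,T,B\})$-set.
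\end{proof}

\section{$\Sigma_1$-definability at limits of Woodin cardinals}\label{sec:positive}

Fix $\vl$ and $\lambda$ as in Theorem \ref{thm:main}, and a sequence $\vec U=\seq{U_n}{n<\omega}$ such that $U_n$ is a normal ultrafilter on $\lambda_n$. Set $H=H_{\lambda^+}$. We first define a small set that takes the place of the constructible reals in the Mansfield--Solovay theorem.

\begin{defn}
A \emph{seed} is a tuple $\langle M,\vec F,m,a\rangle$, where $M$ is a transitive set model of $\ZFC^-$, $a\in M$, $m<\omega$, and $\vec F=\seq{F_n}{n<\omega}\in M$ is a sequence of normal ultrafilters in the sense of $M$.

Given a seed, iterate $M$ by applying $F_{m+1}$ and its images $\lambda_{m+1}$ times, then the image of $F_{m+2}$ and its images $\lambda_{m+2}$ times, and so on. Take direct limits at limit stages and at the end. If all these models are well-founded, then the image of $a$ in the transitive final model is the \emph{value} of the seed.
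\end{defn}

Let $\Psi(A,\vl,y)$ state that $A$ is a set of ordinals coding, in the usual way, a seed with value $y$. Then $\ZFC^-$ proves that $A$ and $\vl$ determine at most one such $y$. If $\Psi(A,\vl,y)$ is true, then it holds in every transitive model of $\ZFC^-$ that contains $A$ and $\vl$, because such a model computes the iteration correctly.

\begin{defn}
Let $\EE$ be the set of all $x\subseteq\lambda$ for which the following holds in $H$: there are a partial order $\mathbb{P}\in V_\lambda$, a condition $q\in\mathbb{P}$ and a $\mathbb{P}$-name $\dot A\in V_\lambda$ such that $q$ forces $\Psi(\dot A,\vl,\check x)$.
\end{defn}

Each triple $\langle\mathbb{P},q,\dot A\rangle$ determines at most one $x$, so $|\EE|\leq\lambda$. Theorem \ref{thm:main} is therefore a consequence of the following dichotomy.

\begin{thm}\label{thm:dichotomy}
Every $\Sigma_1(V_\lambda\cup\{\vl\})$-subset of $\POT{\lambda}$ is either contained in $\EE$ or contains the range of a perfect embedding of ${}^\omega\lambda$ into $\POT{\lambda}$.
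\end{thm}

For $N\prec H$, let $\pi_N\colon N\to\bar N$ be the transitive collapse. For $t\subseteq V_\lambda$, set
$$N[t]=\Set{f(s)}{f\in N\text{ is a function with domain }V_\lambda,\ s\in{}^{<\omega}t}.$$
By the Tarski--Vaught test, this is the least elementary submodel of $H$ that includes $N\cup t$. In particular, $N[t][t']=N[t\cup t']$. The next lemma is well known.

\begin{lem}\label{lem:measure}
Let $N\prec H$, let $U\in N$ be a normal ultrafilter on $\kappa<\lambda$, and assume that $|N|<\kappa$. Then there is a continuous increasing chain $\seq{N_\beta}{\beta\leq\kappa}$ such that the following statements hold for all $\beta\leq\kappa$:
\begin{enumerate}[label=(\roman*)]
\item $N_\beta=N[t]$ for a set $t\subseteq\kappa$ of order type $\beta$.
\item $N_\beta\cap V_\alpha=N\cap V_\alpha$ for all $\alpha\in N\cap\kappa$.
\item $\bar N_\beta$ is the $\beta$-th iterate of $\bar N$ by $\pi_N(U)$, with iteration map $\pi_{N_\beta}\circ\pi_N^{-1}$.
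\end{enumerate}
\end{lem}

\begin{proof}
Given $N_\beta$ with $\beta<\kappa$, we have $|N_\beta|<\kappa$. Pick $\xi\in\bigcap(U\cap N_\beta)$ and set $N_{\beta+1}=N_\beta[\{\xi\}]$. Then $\xi$ is greater than all elements of $N_\beta\cap\kappa$. If $\alpha\in N_\beta\cap\kappa$, then every function $f\colon\kappa\to V_\alpha$ in $N_\beta$ is constant on a set in $U\cap N_\beta$, so $f(\xi)\in N_\beta$. Moreover, $f(\xi)\mapsto[\pi_{N_\beta}(f)]$ is an isomorphism of $N_{\beta+1}$ with the ultrapower of $\bar N_\beta$ by $\pi_{N_\beta}(U)$. Unions at limit stages correspond to direct limits.
\end{proof}

Call $N\prec H$ \emph{$m$-full} if $\vl,\vec U\in N$, $|N|<\lambda_{m+1}$ and $\otp(N\cap\lambda_n)=\lambda_n$ for all $n\leq m$. For such $N$, set $N^{(m)}=N$. For $k\geq m$, let $N^{(k+1)}$ be the last model of a chain obtained by applying Lemma \ref{lem:measure} to $N^{(k)}$ and $U_{k+1}$. Let $N^{(\omega)}$ be the union of these models. The lemma yields the following statements:
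\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $N^{(k)}$ is $k$-full, and $N^{(k)}=N[t]$ for some $t\subseteq\lambda_k$.
\item\label{F2} $N^{(\omega)}\cap V_\alpha=N^{(k)}\cap V_\alpha$ for all $\alpha\in N^{(k)}\cap\lambda_{k+1}$. In particular, $\pi_{N^{(\omega)}}(\vl)=\vl$.
\item\label{F3} If $x\in N$, then $\pi_{N^{(\omega)}}(x)$ is the value of the seed $\langle\bar N,\pi_N(\vec U),m,\pi_N(x)\rangle$.
\end{enumerate}

We now turn to the Woodin cardinals. For the next three lemmas, fix a Woodin cardinal $\delta<\lambda$ and an inaccessible cardinal $\mu<\delta$. We use the stationary tower restricted to sets of size less than $\mu$. This restriction keeps our models small, which is what later allows us to produce $\mu$ different values.

A set $a\subseteq\mathcal{P}_\mu(V_\alpha)$ is \emph{stationary} if for every countable family of finitary operations on $V_\alpha$, constants included, some member of $a$ is closed under all of them. We will use two immediate consequences of this definition.
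\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $a$ is stationary, $\theta>\alpha$ and $p\in V_\theta$, then there is $Z\prec V_\theta$ with $p\in Z$, $|Z|<\mu$ and $Z\cap V_\alpha\in a$. To see this, take a member of $a$ that is closed under the traces of a family of Skolem functions.
\item\label{S2} If $N\prec H$, $\mu,\alpha,a\in N$ and $N\cap V_\alpha\in a$, then $a$ is stationary. Otherwise, a witnessing family could be found in $N$, and $N\cap V_\alpha$ would be closed under it.
\end{enumerate}

Let $\Q$ consist of all pairs $\langle\alpha,a\rangle$ such that $\mu\leq\alpha<\delta$ and $a\subseteq\mathcal{P}_\mu(V_\alpha)$ is stationary. Set $\langle\beta,b\rangle\leq\langle\alpha,a\rangle$ if $\alpha\leq\beta$ and $Z\cap V_\alpha\in a$ for all $Z\in b$. For $N\prec H$ with $\mu,\delta\in N$ and $|N\cap V_\delta|<\mu$, define
$$G_N=\Set{\langle\alpha,a\rangle\in\Q\cap N}{N\cap V_\alpha\in a}.$$
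This set is non-empty and upward closed in $\Q\cap N$. If $\langle\alpha,a\rangle,\langle\beta,b\rangle\in G_N$ with $\alpha\leq\beta$, then \ref{S2} shows that $\langle\beta,\Set{Z\in b}{Z\cap V_\alpha\in a}\rangle$ is a common extension in $G_N$. So $G_N$ is a filter on $\Q\cap N$. We call $N$ \emph{self-generic} if $G_N$ meets every dense subset of $\Q$ that belongs to $N$. In this case, $\pi_N[G_N]$ is $\pi_N(\Q)$-generic over $\bar N$.

\begin{defn}
Let $D\subseteq\Q$, and let $\gamma$ be inaccessible with $\mu<\gamma<\delta$. A set $Y\in\mathcal{P}_\mu(V_{\gamma+1})$ is \emph{$D$-extendible} if there is $t\in\mathcal{P}_\mu(V_\gamma)$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item $t$ includes $Y\cap V_\gamma$, and it is closed under forming finite sequences and under every function $f\colon V_\gamma\to V_\gamma$ in $Y$.
\item $t\cap V_\alpha=Y\cap V_\alpha$ for all $\alpha\in Y\cap\gamma$.
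\item There is $\langle\beta,b\rangle\in D\cap t$ with $t\cap V_\beta\in b$.
\end{enumerate}
We say that $D$ is \emph{semiproper at $\gamma$} if the set of $Y\in\mathcal{P}_\mu(V_{\gamma+1})$ that are not $D$-extendible is non-stationary.
\end{defn}

The following argument is Woodin's (see \cite[Section 2.5]{La}). We include it because we need it for the restricted tower.

\begin{lem}\label{lem:semiproper}
Let $\mu\leq\alpha<\delta$ and $I\subseteq V_\alpha$, and let $\seq{D_s}{s\in I}$ be a family of dense subsets of $\Q$. Then there is $\gamma\in(\alpha,\delta)$ at which every $D_s$ is semiproper.
\end{lem}

\begin{proof}
Apply the Woodinness of $\delta$ to the set $\Set{\langle s,q\rangle}{s\in I,\ q\in D_s}$ (see \cite[Theorem 26.14]{Ka}). This gives $\gamma\in(\alpha,\delta)$ such that for every $\beta<\delta$ there is an elementary embedding $j\colon V\to M$ with $\crit(j)=\gamma$, $j(\gamma)>\beta+\omega$, $V_{\beta+\omega}\subseteq M$ and $j(D_s)\cap V_{\beta+\omega}=D_s\cap V_{\beta+\omega}$ for all $s\in I$.

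Let $D=D_s$, and assume towards a contradiction that the set $S$ of $Y\in\mathcal{P}_\mu(V_{\gamma+1})$ that are not $D$-extendible is stationary. Choose $\langle\beta,b\rangle\in D$ below $\langle\gamma+1,S\rangle$, and choose $j$ as above for this $\beta$. By \ref{S1}, for a large limit ordinal $\theta$ there is $Z\prec V_\theta$ of size less than $\mu$ that contains $\langle\beta,b\rangle$ and $j\restriction V_{\gamma+1}$ and satisfies $Z\cap V_\beta\in b$. Then $Y=Z\cap V_{\gamma+1}$ belongs to $S$. Since $|Y|<\gamma$, we have
$$j(Y)=j[Y]\subseteq Z\quad\text{and}\quad j(Y)\cap j(V_\gamma)=Y\cap V_\gamma.$$

In $M$, let $t$ be the closure of $(Z\cap V_\beta)\cup\{\langle\beta,b\rangle\}$ under finite sequences and under the functions $j(V_\gamma)\to j(V_\gamma)$ in $j(Y)$. Then $t$ is a subset of $j(V_\gamma)$ of size less than $\mu$ in $M$, and it satisfies (a) for $j(Y)$. Also $t\subseteq Z$, and hence $t\cap V_\beta=Z\cap V_\beta$. This gives (b). It also gives (c), because $\langle\beta,b\rangle\in j(D)$. So $j(Y)$ is $j(D)$-extendible in $M$, which contradicts $j(Y)\in j(S)$.
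\end{proof}

\begin{lem}\label{lem:selfgeneric}
Let $N_*\prec H$ be countable with $\mu,\delta\in N_*$, and let $u\in\mathcal{P}_\mu(V_\mu)$. Then there is $v\in\mathcal{P}_\mu(V_\delta)$ such that $u\subseteq v$, $N_*[v]$ is self-generic and $N_*[v]\cap V_\mu=N_*[u]\cap V_\mu$.
\end{lem}

\begin{proof}
We first treat a single dense set.

\begin{claim*}
Let $N\prec H$ have size less than $\mu$, let $\mu,\delta,\gamma,D\in N$, and let $D$ be semiproper at $\gamma$. Then there is $t\in\mathcal{P}_\mu(V_\gamma)$ such that $G_{N[t]}$ meets $D\cap V_\gamma$ and $N[t]\cap V_\alpha=N\cap V_\alpha$ for all $\alpha\in N\cap\gamma$.
\end{claim*}

\begin{proof}[Proof of the Claim]
A family of operations witnessing semiproperness can be found in $N$. So $Y=N\cap V_{\gamma+1}$ is $D$-extendible, as witnessed by some $t$. Every element of $N[t]\cap V_\gamma$ has the form $f(s)$ with $s\in{}^{<\omega}t$ and $f\colon V_\gamma\to V_\gamma$ in $N$. Such an $f$ belongs to $Y$, so (a) gives $N[t]\cap V_\gamma=t$. Now use (b) and (c).
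\end{proof}

Let $\seq{f_k}{k<\omega}$ list the functions in $N_*$ with domain $V_\lambda$, each infinitely often. By Lemma \ref{lem:semiproper} and elementarity, there are inaccessible cardinals $\mu=\gamma_0<\gamma_1<\cdots$ in $N_*\cap\delta$ such that every dense set of the form $f_k(s)$ with $s\in V_{\gamma_k}$ is semiproper at $\gamma_{k+1}$.

We construct an increasing sequence of sets $v_k\in\mathcal{P}_\mu(V_{\gamma_k})$, starting with $v_0=u$. Given $v_k$, list the dense sets $f_k(s)$ with $s\in N_*[v_k]\cap V_{\gamma_k}$. There are fewer than $\mu$ of them. Starting from $N_*[v_k]$, apply the claim at $\gamma_{k+1}$ to these sets one after another, taking unions at limits. Since $\mu$ is regular, all models have size less than $\mu$, and the last one has the form $N_*[v_{k+1}]$. Set $v=\bigcup_kv_k$.

No step changes the intersection of the current model with $V_\mu$. Similarly, once a condition $\langle\beta,b\rangle$ has been provided by the claim, no later step changes the intersection with $V_\beta$. Hence this condition belongs to $G_{N_*[v]}$. Finally, every dense set in $N_*[v]$ equals $f_k(s)$ for some $k$ and some $s\in{}^{<\omega}v_k$, and so it was treated at stage $k$.
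\end{proof}

The next lemma is the key point of the proof. The generic filter of a self-generic model knows the order types of its initial segments, and so it can decode sets that do not belong to the model.

\begin{lem}\label{lem:decode}
Let $\vec A=\seq{A_\zeta}{\zeta<\mu}$ enumerate the bounded subsets of $\mu$, and let $x\subseteq\lambda$. Let $N$ be self-generic with $x,\vec A,\vl\in N$ and $\pi_N(\vl)=\vl$, and set $\rho=\otp(N\cap\mu)$. If there is $\zeta<\rho$ such that $A_\zeta\subseteq\rho$ and $\Psi(A_\zeta,\vl,\pi_N(x))$ holds, then $x\in\EE$.
\end{lem}

\begin{proof}
Let $\eta\in N\cap\mu$ satisfy $\otp(N\cap\eta)=\zeta$. For $\xi<\mu$, set
$$a_\xi=\Set{Z\in\mathcal{P}_\mu(V_\mu)}{\otp(Z\cap\xi)\in A_{\otp(Z\cap\eta)}},$$
and define
$$\dot A=\Set{\langle\check\xi,\langle\mu,a_\xi\rangle\rangle}{\xi<\mu\text{ and }a_\xi\text{ is stationary}}.$$
This is a $\Q$-name in $N\cap V_\lambda$. For $\xi\in N\cap\mu$, \ref{S2} shows that
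$$\langle\mu,a_\xi\rangle\in G_N\iff N\cap V_\mu\in a_\xi\iff\pi_N(\xi)\in A_\zeta.$$
So the $\bar N$-generic filter $G=\pi_N[G_N]$ evaluates $\pi_N(\dot A)$ as $A_\zeta$. The transitive $\ZFC^-$-model $\bar N[G]$ therefore contains $A_\zeta$ and $\vl$, and it satisfies $\Psi(A_\zeta,\vl,\pi_N(x))$. Some condition $\pi_N(q)\in G$ forces this over $\bar N$, with $\pi_N(\dot A)$ in place of $A_\zeta$. Since $\pi_N(\vl)=\vl$, elementarity shows that $\Q$, $q$ and $\dot A$ witness $x\in\EE$.
\end{proof}

Now fix $x\in\POT{\lambda}\setminus\EE$ and a countable $N_*\prec H$ with $x,\vl,\vec U\in N_*$. An \emph{$m$-node} is an $m$-full model of the form $N_*[u]$ with $u\subseteq V_{\lambda_m}$. The \emph{trace} of an $m$-node $N$ is the set
$$\pi_N(x)\cap\lambda_m=\Set{\otp(N\cap\xi)}{\xi\in x\cap N\cap\lambda_m},$$
which depends only on $N\cap\lambda_m$. We say that $N'$ \emph{extends} the $m$-node $N$ if $N\subseteq N'$ and $N'\cap V_{\lambda_m}=N\cap V_{\lambda_m}$.

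\begin{lem}\label{lem:split}
If $N$ is an $m$-node and $m\leq\ell<\omega$, then for some $m'>\ell$ there are $\lambda_\ell$-many $m'$-nodes that extend $N$ and have pairwise distinct traces.
\end{lem}

\begin{proof}
Let $\delta<\lambda$ be the least Woodin cardinal above $\lambda_\ell$. Woodinness is a $\Pi^1_1$-property, so $\delta$ is not measurable. Hence there is $n\geq\ell$ with $\lambda_n<\delta<\lambda_{n+1}$. Let $\mu<\delta$ be the least measurable cardinal above $\lambda_n$. Then $\mu,\delta\in N_*$. Choose in $N_*$ a normal ultrafilter $U$ on $\mu$ and an enumeration $\vec A$ of the bounded subsets of $\mu$.

By \ref{F1} and \ref{F2}, $N^{(n)}$ is an $n$-node that extends $N$. Given $\rho<\mu$, apply $\rho$ steps of Lemma \ref{lem:measure} to $N^{(n)}$ and $U$, and then apply Lemma \ref{lem:selfgeneric}. We obtain a self-generic model $R_\rho=N_*[v]$ with $v\in\mathcal{P}_\mu(V_\delta)$ that extends $N^{(n)}$ and satisfies $\otp(R_\rho\cap\mu)\geq\rho$. This model is $n$-full. By \ref{F2}, we have
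$$R_\rho^{(\omega)}\cap V_{\delta+1}=R_\rho\cap V_{\delta+1},$$
and so $R^{(\omega)}_\rho$ is also self-generic. Set $y_\rho=\pi_{R_\rho^{(\omega)}}(x)$.

Since $|R_\rho|<\mu$, \ref{F3} yields $\zeta<\mu$ such that $\Psi(A_\zeta,\vl,y_\rho)$ holds. Suppose that $\rho'<\mu$ is large enough that $\zeta<\rho'$ and $A_\zeta\subseteq\rho'$. Then $y_{\rho'}\neq y_\rho$, because otherwise Lemma \ref{lem:decode}, applied to $R^{(\omega)}_{\rho'}$, would give $x\in\EE$. So the map $\rho\mapsto y_\rho$ takes each of its values only boundedly often, and its range has size $\mu$.

As $\mu$ is inaccessible, a product of countably many sets of size less than $\mu$ has size less than $\mu$. Hence there is $m'>n$ such that $\Set{y_\rho\cap\lambda_{m'}}{\rho<\mu}$ has size $\mu>\lambda_\ell$. By \ref{F1} and \ref{F2}, each $R_\rho^{(m')}$ is an $m'$-node that extends $N$ and has trace $y_\rho\cap\lambda_{m'}$.
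\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Let $X=\Set{y}{\varphi(y,p,\vl)}$ be a subset of $\POT{\lambda}$, where $\varphi$ is a $\Sigma_1$-formula and $p\in V_{\lambda_m}$. Assume that there is $x\in X\setminus\EE$, and define $N_*$ and the nodes from this $x$. By $\Sigma_1$-reflection, $H\models\varphi(x,p,\vl)$.

For each $s\in\bigcup_{k<\omega}\prod_{i<k}\lambda_i$, we choose a number $m_s$ and an $m_s$-node $N_s$. Let $m_\emptyset=m$ and $N_\emptyset=N_*[V_{\lambda_m}]$. If $s$ has length $k$, use Lemma \ref{lem:split} to choose nodes $N_{s^\frown\langle\alpha\rangle}$ for $\alpha<\lambda_k$ that extend $N_s$, have pairwise distinct traces, and have a common value $m_{s^\frown\langle\alpha\rangle}>m_s$.

For $c\in\prod_{i<\omega}\lambda_i$, set
$$N_c=\bigcup_{k<\omega}N_{c\restriction k}\prec H\quad\text{and}\quad\iota(c)=\pi_{N_c}(x).$$
The model $N_c$ extends every $N_{c\restriction k}$. So $\otp(N_c\cap\lambda_n)=\lambda_n$ for all $n$, and $\pi_{N_c}(\vl)=\vl$. Also $\pi_{N_c}(p)=p$, since $V_{\lambda_m}\subseteq N_c$. Therefore $\bar N_c\models\varphi(\iota(c),p,\vl)$, and upward absoluteness gives $\iota(c)\in X$.

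The set $\iota(c)\cap\lambda_{m_{c\restriction k}}$ is the trace of $N_{c\restriction k}$. It follows that $\iota(c)$ and $\iota(d)$ agree below $\lambda_{m_{c\restriction k}}$ if and only if $c\restriction k=d\restriction k$. Since $m_{c\restriction k}$ tends to infinity with $k$, the map $\iota$ is a perfect embedding of $\prod_i\lambda_i$ into $\POT{\lambda}$.

It remains to compose $\iota$ with a perfect embedding of ${}^\omega\lambda$ into $\prod_i\lambda_i$. One is obtained by replacing each entry $\alpha$ of a sequence by $k$ zeros followed by $1+\alpha$, where $k$ is least with $1+\alpha<\lambda_k$.
\end{proof}

\section{Open questions}

The proof of Theorem \ref{thm:K} uses cofinally many cutpoints below $\lambda$. It therefore says nothing about hypotheses such as strongness, which produce overlapping extenders, and it does not determine the consistency strength of the conclusion of Theorem \ref{thm:main}.

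\begin{question}
Let $\vl$ be a strictly increasing $\omega$-sequence of measurable cardinals with supremum $\lambda$, and assume that all $\Sigma_1(V_\lambda\cup\{\vl\})$-subsets of $\POT{\lambda}$ have the Perfect Set Property. Is there an inner model with infinitely many Woodin cardinals?
\end{question}

For definitions that use the parameter $V_\lambda$, Theorems \ref{thm:DIL} and \ref{thm:I3} show that I2 is sufficient and I3 is not. The iterability hierarchy of Andretta and Dimonte \cite{AD} lies between these two axioms.

\begin{question}
If $j\colon V_\lambda\to V_\lambda$ is an iterable I3-embedding with critical sequence $\vl$, does every $\Sigma_1(V_\lambda\cup\{V_\lambda,\vl\})$-subset of $\POT{\lambda}$ have the Perfect Set Property?
\end{question}

\end{document}
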